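\documentclass[12pt,reqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\bbK}{\mathbb K}
\newcommand{\calK}{\mathcal K}
\newcommand{\calR}{\mathcal R}
\newcommand{\hK}{\widehat{\mathcal K}^{(k)}}
\newcommand{\hR}{\widehat{\mathcal R}_b}
\newcommand{\SP}{\mathcal{SP}}
\newcommand{\CK}{C\!K}
\newcommand{\IG}{IG}
\newcommand{\GX}{GX}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\fin}{\mathrm{fin}}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\vece}{\mathbf e}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}
\title{Double Grothendieck Polynomials for Isotropic Grassmannians via Fixed Points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
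We give a short proof that the Pfaffian sums of Hudson, Ikeda, Matsumura and Naruse represent the stable Schubert classes in the torus equivariant connective $K$-theory of symplectic and odd orthogonal Grassmannians, and that the two families formally span isomorphic rings. No degeneracy locus formula is used. We also show that the ring in the original statement of the isomorphism is too small, and we correct it.
\end{abstract}

\section{Introduction}
In \cite{HIMN2}, Hudson, Ikeda, Matsumura and Naruse attached to each $k$-strict partition $\lambda$ two sums of Pfaffians, ${}_kG\Theta_\lambda$ and ${}_kG\Theta'_\lambda$. They are the Grassmannian members of the family of double Grothendieck polynomials of Kirillov--Naruse \cite{KN}. The main theorem of \cite{HIMN2} identifies these functions with stable Schubert classes through an isomorphism of rings. The purpose of this paper is to prove it by a direct computation at the torus fixed points.

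Fix $k\geq0$ and an algebraically closed field of characteristic zero. For $n>k$, let $\IG^k(n)$ be the variety of isotropic $(n-k)$-planes in a symplectic space of dimension $2n$ (type C) or an orthogonal space of dimension $2n+1$ (type B). We write $\GX_\lambda$ for ${}_kG\Theta_\lambda$ in type C and for ${}_kG\Theta'_\lambda$ in type B. Let $\bbK_T^\infty(\IG^k)$ be the graded projective limit of the rational equivariant connective $K$-rings $\CK^*_{T_n}(\IG^k(n))$, and put
\[
\hR=\QQ[\beta][[b_1,b_2,\dots]]_{\gr},\qquad
\calR_b=\bigcup_n\QQ[\beta][[b_1,\dots,b_n]]_{\gr}.
\]
The elements of $\bbK_T^\infty(\IG^k)$ are the possibly infinite $\hR$-linear combinations of the stable Schubert classes $[\Omega_\lambda]_T$. Those with all coefficients in $\calR_b$ form the submodule $\bbK_T^{\fin}(\IG^k)$.

On the algebraic side there are three rings
\[
\calK^{(k)}_\infty\subset\calK^{(k)}_{\fin}\subset\hK .
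\]
The largest consists of the graded series in $x$, $a_1,\dots,a_k$ and $b$ with certain symmetry and cancellation properties. A series lies in $\calK^{(k)}_{\fin}$ if each of its values at the fixed points involves finitely many $b_i$. It lies in $\calK^{(k)}_\infty$, the ring of \cite{HIMN2}, if the series itself involves finitely many $b_i$.

\vspace{3mm}
\noindent{\bf Theorem} (Theorem \ref{thm:main} below)
{\it In types B and C there is an isomorphism $\hK\cong\bbK_T^\infty(\IG^k)$ which preserves values at fixed points and sends $\GX_\lambda$ to $[\Omega_\lambda]_T$. It restricts to an isomorphism of graded $\calR_b$-algebras
\[
\calK^{(k)}_{\fin}\cong\bbK_T^{\fin}(\IG^k),
\]
and $\calK^{(k)}_{\fin}$ is the formal $\calR_b$-span of the $\GX_\lambda$. The subring $\calK^{(k)}_\infty$ corresponds to the elements of $\bbK_T^{\fin}(\IG^k)$ fixed by almost all simple reflections.}
\vspace{3mm}

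This differs in one respect from \cite[Theorem 5.10]{HIMN2}, which asserts that $\calK^{(k)}_\infty\cong\bbK_T^{\fin}(\IG^k)$. Read literally, that assertion is false (Proposition \ref{prop:false}), because an infinite $\calR_b$-linear combination of the $\GX_\lambda$ can involve infinitely many $b_i$. The theorem above keeps the map and the functions of \cite{HIMN2}, and it gives the correct statement whichever side of the isomorphism one chooses to keep.

The proof in \cite{HIMN2} rests on the Pfaffian formulas for degeneracy loci of \cite{HIMN1}. These are obtained by pushing forward classes of singular birational models along towers of projective bundles, with a further analysis of quadric bundles in type B. Anderson \cite{A} gave a shorter and more general derivation along the same geometric lines. The proof in \cite{HIMN2} also uses the basis theorem for $GP$-functions \cite{IN} and the GKM description of equivariant $K$-theory. We need none of these results. We show that the value of $[\Omega_\lambda]_T$ and the value of $\GX_\lambda$ at a fixed point are both given by one sum over a symmetric group, namely \eqref{eq:H}. For the class, this reduces to the one-line identities \eqref{eq:ids}. For the function, it is an iterated residue with only simple poles. The ring isomorphism then follows by triangular elimination. The only geometric inputs are three standard properties of Schubert classes, listed in \S\ref{sec:facts}.

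The techniques have earlier sources. The closest are Ikeda--Matsumura \cite{IM} and Tamvakis--Wilson \cite{TW}, who used left divided differences to prove the type C formula in cohomology, and Ikeda--Naruse \cite{IN}, who treated $k=0$ in $K$-theory with symmetrization formulas and localization. The product form of the Pfaffian sum (Lemma \ref{lem:kernel}) is the raising operator form of \cite{BKT,HIMN1,A}. Iterated residues for Grothendieck polynomials of type A were developed in \cite{AR,RS}. The shape of \eqref{eq:H} is suggested by localization on isotropic Kempf--Laksov flag bundles \cite{D}, although we do not use these spaces. The localization maps and their use in proving injectivity come from \cite{IMN,HIMN2}, and triangular elimination is a standard argument. Our contribution is to pass through \eqref{eq:H}, where the Demazure operators act on at most two linear factors, so that no identities among Pfaffians have to be tracked during the induction.

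In Section \ref{sec2} we set up the indexing of Schubert classes. Section \ref{sec3} defines the rings and the functions $\GX_\lambda$. In Section \ref{sec4} we compute the Schubert classes at the fixed points. In Section \ref{sec5} we do the same for $\GX_\lambda$ and deduce the theorem.

\section{Preliminaries on signed permutations}\label{sec2}
\subsection{Weyl group and $k$-strict partitions}
Let $W_\infty$ be the group of signed permutations, generated by $s_0=(1,-1)$ and $s_p=(p,p+1)(-p,-p-1)$ for $p\geq1$. Let $W_n=\langle s_0,\dots,s_{n-1}\rangle$ and $W_{(k)}=\langle s_p\mid p\neq k\rangle$. The roots are the $\pm\varepsilon_i\pm\varepsilon_j$ with $i\ne j$, together with $\pm\varepsilon_i$ in type B and $\pm2\varepsilon_i$ in type C. We put $\varepsilon_{-p}=-\varepsilon_p$ and write $s_\alpha$ for the reflection in a root $\alpha$.

A partition is \emph{$k$-strict} if no part greater than $k$ is repeated. Let $\SP^k$ be the set of these, and let $\SP^k(n)$ be the subset of those with at most $n-k$ parts and $\lambda_1\leq n+k$. Each coset in $W_\infty/W_{(k)}$ has a unique representative
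\begin{equation}\label{eq:w}
w=(v_1,\dots,v_k,-\zeta_1,\dots,-\zeta_s,u_1,u_2,\dots)
\end{equation}
in which $v,\zeta,u$ are positive, $v$ and $u$ increase, and $\zeta$ decreases. The rule
\[
\lambda_i=\zeta_i+k\quad(i\leq s),\qquad \lambda_{s+q}=\#\{p\mid v_p>u_q\}\quad(q\geq1)
\]
is a bijection onto $\SP^k$, and $w\in W_n$ if and only if $\lambda\in\SP^k(n)$; see \cite{BKT}. Thus $W_\infty$ acts on $\SP^k$. Put
\begin{gather*}
C(\lambda)=\{(i,j)\mid i<j,\ \lambda_i+\lambda_j>2k+j-i\},\qquad
\gamma_j=\#\{i\mid(i,j)\in C(\lambda)\},\\
\chi_j=\lambda_j-j+\gamma_j-k,\qquad \sigma_j=-w(k+j).
\end{gather*}

\begin{lem}[cf.\ {\cite[Lemma 3.3]{IM}}]\label{lem:chi}
For $i<j$, we have $(i,j)\in C(\lambda)$ if and only if $\sigma_i+\sigma_j>0$. Moreover $\chi_j=\sigma_j-1$ if $\sigma_j>0$, and $\chi_j=\sigma_j$ if $\sigma_j<0$.
\end{lem}
\begin{proof}
For $j\leq s$, both claims follow from $\zeta_i+\zeta_j>j-i$. Let $j=s+q$ and $g=\#\{i\mid\zeta_i>u_q\}$. Counting the positive integers up to $u_q$ gives $u_q=q+(s-g)+(k-\lambda_j)$. So for $i\leq s$,
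\[
\lambda_i+\lambda_j-(2k+j-i)=(\zeta_i-u_q)+(i-g),
\]
which is positive exactly when $i\leq g$. For $i>s$ we have $\lambda_i+\lambda_j\leq2k$. Hence $\gamma_j=g$ and $\chi_j=-u_q$.
\end{proof}

\subsection{Index sets}
Fix $n>k$ and put $d=n-k$. The \emph{index set} of $\lambda\in\SP^k(n)$ is $\sigma=\{\sigma_1>\dots>\sigma_d\}$. The index sets are the $d$-element subsets of $\{\pm1,\dots,\pm n\}$ with no two opposite elements, and $W_n$ acts on them elementwise. All pairs $(i,j)\in C(\lambda)$ have $j\leq d$.

We say that $s_0$ \emph{lowers} $\sigma$ if $1\in\sigma$. For $1\le p<n$, we say that $s_p$ \emph{lowers} $\sigma$ if $\sigma$ meets $\{p+1,-p\}$ but not $\{p,-p-1\}$.

\begin{lem}\label{lem:lower}
Suppose that $s_p$ lowers $\sigma$. Then $s_p$ preserves the order of the elements of $\sigma$, and $|s_p\lambda|=|\lambda|-1$. We have $C(s_p\lambda)=C(\lambda)$ unless $(\sigma_i,\sigma_j)=(p+1,-p)$ for some $(i,j)$, in which case this one pair is removed. Every index set is obtained from $\{n,n-1,\dots,k+1\}$ by successive lowerings.
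\end{lem}
\begin{proof}
The claims about the order and about $C$ follow from the definition and Lemma \ref{lem:chi}. Each element that moves decreases its $\chi_j$ by one, and $|\lambda|=\sum_{j\leq d}(\chi_j+j+k)-\#C(\lambda)$. This gives the size. Suppose that $\sigma$ does not arise by lowering. Then $-1\notin\sigma$, and for $1\leq p<n$ we have $-p-1\in\sigma\Rightarrow-p\in\sigma$ and $p\in\sigma\Rightarrow p+1\in\sigma$. So $\sigma=\{n,\dots,k+1\}$.
\end{proof}

\section{Rings of double Grothendieck polynomials}\label{sec3}
\subsection{The rings and their localization maps}
The variable $\beta$ has degree $-1$, and all other variables have degree $1$. The subscript $\gr$ denotes the ring of finite sums of homogeneous power series. The \emph{order} of a series is the least total degree of its monomials in the variables other than $\beta$. A series of degree $m$ has order at least $m$. Infinite sums are taken one degree at a time, and they converge when the orders of the terms tend to infinity. We write
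\[
y\oplus y'=y+y'+\beta yy',\qquad \bar y=\frac{-y}{1+\beta y},\qquad y\ominus y'=y\oplus\overline{y'}=\frac{y-y'}{1+\beta y'}.
\]

Put $b_{-p}=\bar b_p$, and let $W_\infty$ act on $\hR$ by $b_p\mapsto b_{w(p)}$. Define $e(\varepsilon_p)=b_p$ and $e(\alpha+\alpha')=e(\alpha)\oplus e(\alpha')$. For a root $\alpha$, the series $e(\alpha)$ is a unit times $b_j$, $b_j-b_i$ or $b_j-\bar b_i$. So in both $\hR$ and $\calR_b$, reducing modulo $e(\alpha)$ amounts to substituting $0$, $b_i$ or $\bar b_i$ for $b_j$. In particular $e(\alpha)$ is prime, and non-proportional roots give non-associate primes.

\begin{defn}
Let $\hK$ be the ring of series $f\in\QQ[\beta][[x,a_1,\dots,a_k,b]]_{\gr}$, where $x=(x_1,x_2,\dots)$ and $b=(b_1,b_2,\dots)$, such that
\begin{itemize}
\item[(1)] $f$ is symmetric in $x$ and symmetric in $a$;
\item[(2)] $f(y,\bar y,x_3,\dots;a|b)=f(0,0,x_3,\dots;a|b)$;
\item[(3)] $f(a_1,x_1,x_2,\dots;\bar a_1,a_2,\dots,a_k|b)=f(x;a|b)$, if $k\geq1$.
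\end{itemize}
Let $\calK^{(k)}_\infty$ be the subring of series that involve finitely many $b_i$.
\end{defn}
In \cite{HIMN2} the ring $\calK^{(k)}_\infty$ is written $(G\Gamma\otimes\calR_a)^{W_{(k)}}\otimes\calR_b$, where $G\Gamma$ is the ring of symmetric series in $x$ satisfying (2). We read the tensor products as completed, so that the infinite sums in Definition \ref{def:GX} make sense. The uncompleted product is a subring.

For $w\in W_\infty$, let $\Phi_w:\hK\to\hR$ be the graded $\hR$-algebra homomorphism given by
\[
x_i\mapsto\begin{cases}b_{w(i)}&(w(i)<0),\\0&(w(i)>0),\end{cases}\qquad a_i\mapsto b_{-w(i)}.
\]

\begin{lem}\label{lem:loc}
Let $f\in\hK$.
\begin{itemize}
\item[(a)] $\Phi_w(f)$ depends only on the coset $wW_{(k)}$.
\item[(b)] $\Phi_{s_\alpha w}(f)\equiv\Phi_w(f)$ modulo $e(\alpha)$ for every root $\alpha$.
\item[(c)] If $f\neq0$, then $\Phi_w(f)\neq0$ for some $w$. Given $j$, one can choose $w$ so that neither $b_j$ nor $\bar b_j$ is substituted for any variable.
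\end{itemize}
\end{lem}
\begin{proof}
(a) Replacing $w$ by $ws_p$ with $p\neq k$ does not change $\Phi_w(f)$. This follows from (1) if $p\geq1$, and from (1) and (3) if $p=0$.

(b) Modulo $e(\alpha)$ we have $b_{s_\alpha(p)}=b_p$ for all $p$. So the two substitutions differ only at those $x_i$ for which $s_\alpha$ changes the sign of $w(i)$. If $\alpha$ is a multiple of some $\varepsilon_p$, the value in question is $0$ modulo $e(\alpha)$. If $\alpha=\pm(\varepsilon_p+\varepsilon_q)$ with $0<p<q$, there are two such variables. Their values pass between $(y,0)$ and $(0,y)$, or between $(0,0)$ and $(y,\bar y)$, so (1) and (2) apply.

(c) We may take $f$ homogeneous. Let $f_0$ be its part of lowest order. For large $N$, setting $x_i=0$ for $i>N$ turns $f_0$ into a nonzero polynomial in $x_1,\dots,x_N,a_1,\dots,a_k$ over the domain $\hR$. Choose disjoint infinite sets $J_1,\dots,J_{N+k}$ of positive integers other than $j$. A nonzero polynomial cannot vanish on a product of infinite sets, so $f_0(-b_{j_1},\dots,-b_{j_{N+k}})\neq0$ for some $j_i\in J_i$. Take $w=(j_{N+1},\dots,j_{N+k},-j_1,\dots,-j_N,\dots)$ with the remaining entries positive. Since $\bar b_i=-b_i+\cdots$, this nonzero value is the lowest order part of $\Phi_w(f)$.
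\end{proof}

\begin{defn}
For $\mu\in\SP^k$, write $f|_\mu=\Phi_w(f)$, where $w$ lies in the coset of $\mu$. Let $\calK^{(k)}_{\fin}$ be the graded $\calR_b$-algebra of all $f\in\hK$ such that $f|_\mu\in\calR_b$ for every $\mu$.
\end{defn}

\subsection{The functions $\GX_\lambda$}
The next two definitions are those of \cite[\S3.3]{HIMN2}, where the generating variable is $u=t^{-1}$. For $\ell\in\ZZ$, put $\kappa_\ell(t)=2+\beta t$ if the type is B and $\ell\geq0$, and $\kappa_\ell(t)=1$ otherwise.

\begin{defn}
With $\eta=t^{-1}+\beta$, define $G^{(\ell)}(t)=\sum_{m\in\ZZ}\GX^{(\ell)}_mt^{-m}$ by
\[
G^{(\ell)}(t)=\frac{\prod_{i=1}^k(1+\eta a_i)}{\kappa_\ell(t)(1+\beta t)}\prod_{i\geq1}\frac{1+\eta x_i}{1+\eta\bar x_i}\times
\begin{cases}\prod_{i=1}^{\ell}(1+\eta b_i)&(\ell\geq0),\\[2pt] \prod_{i=1}^{-\ell}(1+\eta\bar b_i)^{-1}&(\ell<0).\end{cases}
\]
Here we expand in $x,a,b$ and take the Laurent series of each coefficient at $t=0$.
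\end{defn}
The product visibly satisfies (1)--(3), so $\GX^{(\ell)}_m$ is an element of $\calK^{(k)}_\infty$ of degree $m$. For $h\geq1$, the Laurent polynomial $\eta^h/(1+\beta t)=t^{-1}\eta^{h-1}$ contains only negative powers of $t$. Therefore
\begin{equation}\label{eq:neg}
\GX^{(\ell)}_{-h}=(-\beta)^h\qquad(\ell<0,\ h\geq0).
\end{equation}

\begin{defn}\label{def:GX}
Let $\lambda\in\SP^k$ have length $r$, and let $m\in\{r,r+1\}$ be even. Put $D(\lambda)=\{(i,j)\mid i<j\leq r\}\setminus C(\lambda)$. For $I\subset D(\lambda)$, let $c^I_j=\#\{i\mid(i,j)\in I\}$ and $\delta^I_i=\#\{j\mid(i,j)\in I\}-c^I_i$, and expand
\[
F^I_{ij}=(1+\beta t_i)^{c^I_i+i+1-m}(1+\beta t_j)^{c^I_j+j-m}\,\frac{1-\bar t_i/\bar t_j}{1-t_i/\bar t_j}
=\sum_{p\geq0,\ p+q\geq0}f^{ij,I}_{pq}\,t_i^pt_j^q .
\]
Then
\[
\GX_\lambda=\sum_{I\subset D(\lambda)}\Pf\Big(\sum_{p,q}f^{ij,I}_{pq}\,\GX^{(\chi_i)}_{\lambda_i+\delta^I_i+p}\,\GX^{(\chi_j)}_{\lambda_j+\delta^I_j+q}\Big)_{1\leq i<j\leq m}.
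\]
\end{defn}

We rewrite this as a single product. Expand rational functions of $t_1,\dots,t_N$ as a Laurent monomial times a power series in $t_1/t_2,\dots,t_{N-1}/t_N,t_N$. On homogeneous series of this kind, define a $\QQ[\beta]$-linear map $\phi$ termwise by
\[
\phi(t_1^{h_1}\cdots t_N^{h_N})=\GX^{(\chi_1)}_{h_1}\cdots\GX^{(\chi_N)}_{h_N}.
\]
The resulting sums converge, since the partial sums $h_1+\dots+h_j$ are bounded below, determine $h$, and are at most the order of the right side. The same argument shows that $\GX_\lambda$ is a well-defined element of $\calK^{(k)}_\infty$ of degree $|\lambda|$.

\begin{lem}\label{lem:kernel}
For every $N\geq r$ we have $\GX_\lambda=\phi(K_N)$, where
\[
K_N=\prod_{j\leq N}t_j^{\lambda_j}\prod_{i<j\leq N}(1-\bar t_i/\bar t_j)\prod_{(i,j)\in C(\lambda),\ j\leq N}(1-t_i/\bar t_j)^{-1}.
\]
\end{lem}
\begin{proof}
If $N>r$, then $\lambda_N=0$ and $\chi_N<0$. The quotient $K_N/K_{N-1}$ is a power series in $1/\bar t_N=-(t_N^{-1}+\beta)$ with constant term $1$. By \eqref{eq:neg}, $\phi$ sets $t_N^{-1}=-\beta$. So $\phi(K_N)=\phi(K_{N-1})$, no matter which pairs $(i,N)$ appear in the last product. We may therefore take $N=m$ and let that product run over all pairs outside $D(\lambda)$.

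We have
\[
\frac{1-\bar t_i/\bar t_j}{1-t_i/\bar t_j}=\frac1{1+\beta t_i}\cdot\frac{t_j-t_i}{t_i\oplus t_j},
\qquad
\Pf\Big(\frac{t_j-t_i}{t_i\oplus t_j}\Big)=\prod_{i<j}\frac{t_j-t_i}{t_i\oplus t_j}.
\]
The second equality is Schur's identity $\Pf\big(\frac{y_j-y_i}{y_j+y_i}\big)=\prod_{i<j}\frac{y_j-y_i}{y_j+y_i}$ (see \cite[III.8]{M}) with $y_i=t_i/(2+\beta t_i)$. Each term of a Pfaffian involves each index exactly once. Hence the summand for $I$ in Definition \ref{def:GX} is the image under $\phi$ of
\[
\prod_jt_j^{\lambda_j+\delta_j^I}(1+\beta t_j)^{c_j^I+j-m}\prod_{i<j}\frac{t_j-t_i}{t_i\oplus t_j}
=\prod_jt_j^{\lambda_j}\prod_{(i,j)\in I}\Big(-\frac{t_i}{\bar t_j}\Big)\prod_{i<j}\frac{1-\bar t_i/\bar t_j}{1-t_i/\bar t_j}.
\]
Summing over $I$ cancels the denominators indexed by $D(\lambda)$.
\end{proof}

\section{$K$-theoretic Schubert classes of $\IG^k(n)$}\label{sec4}
\subsection{Standard properties}\label{sec:facts}
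Give the ambient space a basis $\vece_{\pm1},\dots,\vece_{\pm n}$, together with $\vece_0$ in type B, in which $\vece_p$ pairs only with $\vece_{-p}$. The torus $T_n$ acts on $\vece_p$ with weight $\varepsilon_p$, where $\varepsilon_0=0$. Let $B$ be the Borel subgroup preserving the subspaces $\langle\vece_q\mid q\geq p\rangle$. If $\lambda\in\SP^k(n)$ has index set $\sigma$, the corresponding fixed point is $e_\lambda=\langle\vece_q\mid q\in\sigma\rangle$. The Schubert variety $\Omega_\lambda$ is the closure of $Be_\lambda$, and it has codimension $|\lambda|$.

We identify $\CK^*_{T_n}(pt)$ with $\QQ[\beta][[b_1,\dots,b_n]]_{\gr}$, so that the character $\alpha$ has first Chern class $e(\alpha)$; see \cite{Kr}. We write $\xi|_\mu$ for the restriction of a class $\xi$ to $e_\mu$. The following facts are standard \cite{KK,Kr,MNS}. Since $[\Omega_\lambda]_{T_n}|_\mu$ is homogeneous, (S2) and (S3) are equivalent to their specializations at $\beta=-1$, which concern structure sheaves in equivariant $K$-theory.

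\begin{itemize}
\item[(S1)] The classes $[\Omega_\lambda]_{T_n}$ form a basis of $\CK^*_{T_n}(\IG^k(n))$ over $\CK^*_{T_n}(pt)$. Pullback along $U\mapsto U\oplus\langle\vece_{-n-1}\rangle$ sends $[\Omega_\lambda]_{T_{n+1}}$ to $[\Omega_\lambda]_{T_n}$ if $\lambda\in\SP^k(n)$, and to $0$ otherwise.
\item[(S2)] We have $[\Omega_\lambda]_{T_n}|_\mu=0$ unless $e_\mu\in\Omega_\lambda$, which forces $\mu=\lambda$ or $|\mu|>|\lambda|$. Also $[\Omega_\lambda]_{T_n}|_\lambda=\prod_\alpha e(\alpha)$, where $\alpha$ runs over the weights of the normal space at $e_\lambda$. These weights are pairwise non-proportional roots with $|s_\alpha\lambda|<|\lambda|$.
\item[(S3)] Put $\theta_p=b_p\ominus b_{p+1}$ for $p\geq1$. Put $\theta_0=\bar b_1\oplus\bar b_1$ in type C and $\theta_0=\bar b_1$ in type B. If $0\le p<n$ and $|s_p\lambda|<|\lambda|$, then
\[
[\Omega_{s_p\lambda}]_{T_n}|_\mu=\frac{[\Omega_\lambda]_{T_n}|_\mu}{\theta_p}+\frac{s_p\big([\Omega_\lambda]_{T_n}|_{s_p\mu}\big)}{\bar\theta_p}.
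\]
\end{itemize}
Property (S3) is the left Demazure recursion. To check the conventions, let $Q\supset B$ be the minimal parabolic subgroup of $s_p$. The map $Q\times^B\Omega_\lambda\to\Omega_{s_p\lambda}$ is birational, and Schubert varieties have rational singularities \cite[\S3.4]{BK}. So (S3) is the fixed point formula on $Q/B\cong\mathbb P^1$, whose tangent lines at the two fixed points have Chern classes $\theta_p$ and $\bar\theta_p$.

By (S1), the elements of degree $m$ in the graded limit $\bbK_T^\infty(\IG^k)$ are uniquely the sums $\sum_{\lambda\in\SP^k}c_\lambda[\Omega_\lambda]_T$ with $c_\lambda\in\hR$ of degree $m-|\lambda|$. The submodule $\bbK_T^{\fin}(\IG^k)$ is defined by requiring $c_\lambda\in\calR_b$ for all $\lambda$. The restrictions pass to the limit and give ring homomorphisms $\xi\mapsto\xi|_\mu\in\hR$. By the triangularity in (S2), they determine $\xi$.

\subsection{Values at the fixed points}
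For $q\in\{\pm1,\dots,\pm n\}$, put
\[
P_q(t)=\frac1{\kappa_q(t)}\prod_{-n\leq p<q,\ p\neq0}(t\oplus b_p),
\]
so that $P_q(\bar b_p)=0$ whenever $-n\le p<q$. For $\lambda\in\SP^k(n)$ with index set $\sigma$, define
\begin{equation}\label{eq:H}
H_\sigma(z_1,\dots,z_d)=\sum_{\omega\in S_d}\omega\left[\frac{P_{\sigma_1}(z_1)\cdots P_{\sigma_d}(z_d)}{\prod_{i<j}(z_i\ominus z_j)\prod_{(i,j)\in C(\lambda)}(z_i\oplus z_j)}\right],
\end{equation}
where $\omega$ permutes the $z_j$. If $\mu\in\SP^k(n)$ has index set $\tau$, we write $H_\sigma|_\mu$ for the value at $z_j=\bar b_{\tau_j}$. No denominator vanishes there.

\begin{prop}\label{prop:geom}
For $\lambda,\mu\in\SP^k(n)$ we have $[\Omega_\lambda]_{T_n}|_\mu=H_\sigma|_\mu$.
\end{prop}
\begin{proof}
We use induction along the lowerings of Lemma \ref{lem:lower}.

First let $\sigma=\{n,\dots,k+1\}$, so that $\Omega_\lambda$ is the point $U=e_\lambda$ and $C(\lambda)$ contains all pairs $i<j\le d$. A nonzero term of $H_\sigma|_\mu$ requires $\tau_{\omega(j)}\geq n+1-j$ for all $j$. This forces $\mu=\lambda$ and $\omega=1$. In that term, the denominator cancels the factors of $P_q(\bar b_q)$ with $k<|p|<q$, which leaves
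\[
\prod_{q=k+1}^n\frac1{\kappa_q(\bar b_q)}\prod_{0<|p|\leq k\ \text{ or }\ -n\le p\leq-q}e(\varepsilon_p-\varepsilon_q).
\]
In type B, the division by $\kappa_q(\bar b_q)$ turns $e(-2\varepsilon_q)$ into $e(-\varepsilon_q)$. So this is the product over the weights of the tangent space, which is $\operatorname{Hom}(U,U^\perp/U)\oplus S^2U^\vee$ in type C and $\operatorname{Hom}(U,U^\perp/U)\oplus\Lambda^2U^\vee$ in type B. This agrees with (S2).

Now suppose that $s_p$ lowers $\sigma$. Put $\pi_pf=f/\theta_p+(s_pf)/\bar\theta_p$, where $s_p$ acts on the $b_i$ only. Since $H_\sigma$ is symmetric in $z$, we have $s_p(H_\sigma|_{s_p\mu})=(s_pH_\sigma)|_\mu$. By (S3) it is enough to show that $\pi_pH_\sigma=H_{s_p\sigma}$. For $p\geq1$ we have
\begin{equation}\label{eq:ids}
\begin{gathered}
\pi_p(t\oplus b_p)=\pi_p(t\oplus b_{-p-1})=1,\qquad \pi_0(t\oplus b_{-1})=\kappa_1(t),\\
\pi_p\big((t\oplus b_p)(t'\oplus b_{-p-1})\big)=t\oplus t'.
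\end{gathered}
\end{equation}
Indeed, $y\oplus\theta=\theta+(1+\beta\theta)y$ and $1/\bar\theta=-(1+\beta\theta)/\theta$ give
\[
\frac{y\oplus\theta}{\theta}+\frac y{\bar\theta}=1,\qquad
\frac{(y\oplus\theta)(y'\oplus\theta)}{\theta}+\frac{yy'}{\bar\theta}=y\oplus y'\oplus\theta.
\]
These cover every case except $\pi_0$ in type B, where $(t\ominus b_1)/\bar b_1+(t\oplus b_1)/b_1=2+\beta t$.

The operator $\pi_p$ is linear over $s_p$-invariant functions. The function $P_q$ is $s_p$-invariant unless $q\in\{p+1,-p\}$, and
\[
P_{p+1}=(t\oplus b_p)P_p,\qquad P_{-p}=(t\oplus b_{-p-1})P_{-p-1},\qquad P_1=\frac{t\oplus b_{-1}}{\kappa_1(t)}P_{-1}.
\]
So \eqref{eq:ids} applies directly to the bracket in \eqref{eq:H}. If $s_p$ moves one element $\sigma_j$, then $\pi_p$ replaces $P_{\sigma_j}$ by $P_{s_p(\sigma_j)}$. If it moves two elements $\sigma_i=p+1$ and $\sigma_j=-p$, then $\pi_p$ makes both replacements and produces the factor $z_i\oplus z_j$. This factor removes $(i,j)$ from the denominator. In both cases Lemma \ref{lem:lower} shows that we obtain the bracket for $s_p\sigma$.
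\end{proof}

\section{Comparison of algebra and geometry}\label{sec5}
\subsection{Values of $\GX_\lambda$}
\begin{prop}\label{prop:alg}
For $\lambda,\mu\in\SP^k(n)$ we have $\GX_\lambda|_\mu=H_\sigma|_\mu$. Consequently $\GX_\lambda|_\mu=[\Omega_\lambda]_T|_\mu$ for all $\lambda,\mu\in\SP^k$.
\end{prop}
\begin{proof}
Let $\tau$ be the index set of $\mu$, and put $z_l=\bar b_{\tau_l}$. Write the representative of $\mu$ as in \eqref{eq:w}. The factors of $G^{(\ell)}(t)$ that contain $x$ and $a$ localize to
\[
\prod_{i=1}^s\frac{1+\eta\bar b_{\zeta_i}}{1+\eta b_{\zeta_i}}\prod_{i=1}^k(1+\eta\bar b_{v_i})=\frac{\prod_{p=1}^n(1+\eta\bar b_p)}{\prod_{l=1}^d(1+\eta b_{\tau_l})}.
\]
Since $1+\eta y=(t\oplus y)/t$, Lemma \ref{lem:chi} gives, for $j\leq d$,
\begin{equation}\label{eq:Gloc}
G^{(\chi_j)}(t)|_\mu=\frac{t^{-k-\chi_j}P_{\sigma_j}(t)}{(1+\beta t)\prod_{l}(t\ominus z_l)}.
\end{equation}
Next, $1-\bar t_i/\bar t_j=(t_j\ominus t_i)/t_j$ and $1-t_i/\bar t_j=(t_i\oplus t_j)/t_j$. Together with the definition of $\chi_j$, this gives
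\begin{equation}\label{eq:K}
K_d=\prod_jt_j^{k+\chi_j+1}\cdot\frac{\prod_{i<j}(t_j\ominus t_i)}{\prod_{(i,j)\in C(\lambda)}(t_i\oplus t_j)}.
\end{equation}

The identity to be proved is homogeneous and has rational coefficients. We may therefore set $\beta=1$ and regard $b_1,\dots,b_n$ as small complex numbers. Put $\rho_j=3^{j-d-1}$. By \eqref{eq:Gloc}, $\GX^{(\chi_j)}_h|_\mu$ is the Taylor series in $b$ of
\[
\frac1{2\pi\sqrt{-1}}\oint_{|t|=\rho_j}t^{h-1}\,G^{(\chi_j)}(t)|_\mu\,dt.
\]
On the torus $|t_j|=\rho_j$ the expansion of $K_d$ converges absolutely, because $|t_i/t_j|+|t_i|\leq2/3$ for $i<j$. So we may integrate it term by term, uniformly for small $b$. By Lemma \ref{lem:kernel}, \eqref{eq:Gloc} and \eqref{eq:K}, $\GX_\lambda|_\mu$ is the Taylor series of
\[
\frac1{(2\pi\sqrt{-1})^d}\oint\prod_{j=1}^d\frac{P_{\sigma_j}(t_j)}{(1+\beta t_j)\prod_l(t_j\ominus z_l)}\cdot\frac{\prod_{i<j}(t_j\ominus t_i)}{\prod_{(i,j)\in C(\lambda)}(t_i\oplus t_j)}\,dt_1\cdots dt_d .
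\]

Take $b$ generic and integrate in the order $t_1,t_2,\dots$. Suppose that we have taken residues at $t_i=z_{l_i}$ for $i<j$, with the $l_i$ distinct. We may discard the term unless every $P_{\sigma_i}(z_{l_i})$ is nonzero, so $\tau_{l_i}\geq\sigma_i$. Consider the poles in the disc $|t_j|\leq\rho_j$.
\begin{itemize}
\item The factors that involve a later variable $t_h$ give none, since $|\bar t_h|\geq\frac34\rho_h>\rho_j$.
\item If $(i,j)\in C(\lambda)$, then $-\tau_{l_i}\leq-\sigma_i<\sigma_j$. So the denominator $z_{l_i}\oplus t_j$ is one of the factors of $P_{\sigma_j}(t_j)$ and cancels. Different $i$ use different factors.
\item The numerators $t_j\ominus z_{l_i}$ cancel the poles at the points $z_{l_i}$ already used.
\end{itemize}
Only the simple poles $t_j=z_l$ with $l\notin\{l_1,\dots,l_{j-1}\}$ remain, and the residue of $\big((1+\beta t_j)(t_j\ominus z_l)\big)^{-1}$ at such a pole is $1$. Thus the integral is a sum over permutations $(l_1,\dots,l_d)$. The summand is the term of \eqref{eq:H} with $\omega(j)=l_j$.

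The last claim follows by applying this and Proposition \ref{prop:geom} for all large $n$.
\end{proof}

\subsection{The isomorphism}
We say that $\xi\in\bbK_T^\infty(\IG^k)$ is \emph{fixed by $s_p$} if $s_p(\xi|_{s_p\mu})=\xi|_\mu$ for all $\mu$. This is invariance under the usual left action.

\begin{thm}\label{thm:main}
The following hold in types B and C.
\begin{itemize}
\item[(a)] There is a unique map $\Psi:\hK\to\bbK_T^\infty(\IG^k)$ with $\Psi(f)|_\mu=f|_\mu$ for all $\mu$. It is an isomorphism of graded $\hR$-algebras, and $\Psi(\GX_\lambda)=[\Omega_\lambda]_T$.
\item[(b)] The functions $\GX_\lambda$ form a formal $\calR_b$-basis of $\calK^{(k)}_{\fin}$, and $\Psi$ restricts to an isomorphism $\calK^{(k)}_{\fin}\cong\bbK_T^{\fin}(\IG^k)$. In particular, $\bbK_T^{\fin}(\IG^k)$ is a graded $\calR_b$-algebra.
\item[(c)] $\Psi$ maps $\calK^{(k)}_\infty$ isomorphically onto the subalgebra of those elements of $\bbK_T^{\fin}(\IG^k)$ that are fixed by all but finitely many $s_p$.
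\end{itemize}
\end{thm}
The map $\Psi^{(k)}_\infty$ of \cite{HIMN2} is also defined by matching values at fixed points, so it is the restriction of $\Psi$.

\begin{proof}
We prove (a) and (b) together. Let $(A,R)$ be either $(\hK,\hR)$ or $(\calK^{(k)}_{\fin},\calR_b)$. Take coefficients $c_\lambda\in R$ of degree $m-|\lambda|$. The sum $\sum c_\lambda\GX_\lambda$ converges in $\hK$, since $\GX_\lambda$ has order at least $|\lambda|$. By Proposition \ref{prop:alg} and (S2), its value at $\mu$ is a finite sum. This value lies in $R$ and equals the value of $\sum c_\lambda[\Omega_\lambda]_T$ at $\mu$. So the sum lies in $A$, and it determines the $c_\lambda$.

Conversely, let $f\in A$ be homogeneous. Suppose that $c_\nu\in R$ have been chosen for $|\nu|<N$ so that $g=f-\sum_{|\nu|<N}c_\nu\GX_\nu$ vanishes at all $\mu$ with $|\mu|<N$. Let $|\lambda|=N$. For each normal weight $\alpha$ at $e_\lambda$, Lemma \ref{lem:loc}(b) gives $g|_\lambda\equiv g|_{s_\alpha\lambda}=0$ modulo $e(\alpha)$. These $e(\alpha)$ are non-associate primes of $R$ whose product is $\GX_\lambda|_\lambda$. Hence $c_\lambda=g|_\lambda/\GX_\lambda|_\lambda$ lies in $R$. By (S2), subtracting $\sum_{|\lambda|=N}c_\lambda\GX_\lambda$ from $g$ makes it vanish at all $\mu$ with $|\mu|\leq N$. Continuing in this way, we find that $f-\sum_\lambda c_\lambda\GX_\lambda$ vanishes at every $\mu$. It is zero by Lemma \ref{lem:loc}(c).

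Thus $\sum c_\lambda\GX_\lambda\mapsto\sum c_\lambda[\Omega_\lambda]_T$ is a graded $R$-linear bijection from $A$ onto the formal $R$-span of the Schubert classes, and it preserves values at fixed points. Those values determine a class, so the map is unique and multiplicative.

(c) For $p\geq1$ we have $s_p(f|_{s_p\mu})=(s_pf)|_\mu$, where $s_pf$ is $f$ with $b_p$ and $b_{p+1}$ exchanged. So $\Psi(f)$ is fixed by all $s_p$ with $p>M$ if and only if $f$ is symmetric in $b_{M+1},b_{M+2},\dots$. Every $f\in\calK^{(k)}_\infty$ has this property for some $M$. Conversely, let $f\in\calK^{(k)}_{\fin}$ have it, and let $j>M$. Suppose that $\Phi_w$ substitutes neither $b_j$ nor $\bar b_j$. Then $\Phi_w(f)\in\calR_b$ is symmetric in an infinite set of variables that contains $b_j$, so it does not involve $b_j$. Hence $\Phi_w(f-f|_{b_j=0})=0$ for all such $w$, and $f=f|_{b_j=0}$ by Lemma \ref{lem:loc}(c). So $f$ involves only $b_1,\dots,b_M$.
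\end{proof}

Finally, we show that the change of ring in (b) cannot be avoided.

\begin{prop}\label{prop:false}
The $\calR_b$-modules $\calK^{(k)}_\infty$ and $\bbK_T^{\fin}(\IG^k)$ are not isomorphic, whether or not the tensor products defining $\calK^{(k)}_\infty$ are completed.
\end{prop}
\begin{proof}
Let $\mathfrak b=(b_1,b_2,\dots)\subset\calR_b$. On either reading, setting $b=0$ embeds $\calK^{(k)}_\infty/\mathfrak b\calK^{(k)}_\infty$ in $\QQ[\beta][[x,a]]$. So no nonzero element of this quotient is divisible by every power of $\beta$. Now consider the element
\[
\xi=\sum_{r\geq1}\beta^{r+1}b_r\,[\Omega_{(r)}]_T\in\bbK_T^{\fin}(\IG^k)
\]
of degree $0$. It does not lie in $\mathfrak b\,\bbK_T^{\fin}(\IG^k)$, because the coefficients of any element of that submodule lie in a single ideal $(b_1,\dots,b_M)$. Modulo that submodule, however, $\xi$ is congruent to each of its tails, and is therefore divisible by every power of $\beta$.
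\end{proof}

\begin{thebibliography}{99}
\bibitem{AR} {\sc Allman, J., and Rim\'anyi, R.} An iterated residue perspective on stable Grothendieck polynomials. arXiv:1408.1911.

\bibitem{A} {\sc Anderson, D.} $K$-theoretic Chern class formulas for vexillary degeneracy loci. {\em Adv. Math. 350} (2019), 440--485.

\bibitem{BK} {\sc Brion, M., and Kumar, S.} {\em Frobenius splitting methods in geometry and representation theory}. Birkh\"auser, 2005.

\bibitem{BKT} {\sc Buch, A.~S., Kresch, A., and Tamvakis, H.} A Giambelli formula for isotropic Grassmannians. {\em Selecta Math. (N.S.) 23} (2017), 869--914.

\bibitem{D} {\sc Darondeau, L.} Isotropic Kempf--Laksov flag bundles. arXiv:2111.15245.

\bibitem{HIMN1} {\sc Hudson, T., Ikeda, T., Matsumura, T., and Naruse, H.} Degeneracy loci classes in $K$-theory --- determinantal and Pfaffian formula. {\em Adv. Math. 320} (2017), 115--156.

\bibitem{HIMN2} {\sc Hudson, T., Ikeda, T., Matsumura, T., and Naruse, H.} Double Grothendieck polynomials for symplectic and odd orthogonal Grassmannians. arXiv:1809.07932. All references are to the arXiv text.

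\bibitem{IM} {\sc Ikeda, T., and Matsumura, T.} Pfaffian sum formula for the symplectic Grassmannians. {\em Math. Z. 280} (2015), 269--306.

\bibitem{IMN} {\sc Ikeda, T., Mihalcea, L.~C., and Naruse, H.} Double Schubert polynomials for the classical groups. {\em Adv. Math. 226} (2011), 840--886.

\bibitem{IN} {\sc Ikeda, T., and Naruse, H.} $K$-theoretic analogues of factorial Schur $P$- and $Q$-functions. {\em Adv. Math. 243} (2013), 22--66.

\bibitem{KN} {\sc Kirillov, A.~N., and Naruse, H.} Construction of double Grothendieck polynomials of classical types using IdCoxeter algebras. {\em Tokyo J. Math. 39} (2017), 695--728.

\bibitem{KK} {\sc Kostant, B., and Kumar, S.} $T$-equivariant $K$-theory of generalized flag varieties. {\em J. Differential Geom. 32} (1990), 549--603.

\bibitem{Kr} {\sc Krishna, A.} Equivariant cobordism for torus actions. {\em Adv. Math. 231} (2012), 2858--2891.

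\bibitem{M} {\sc Macdonald, I.~G.} {\em Symmetric functions and Hall polynomials}, second ed. Oxford University Press, 1995.

\bibitem{MNS} {\sc Mihalcea, L.~C., Naruse, H., and Su, C.} Left Demazure--Lusztig operators on equivariant (quantum) cohomology and $K$-theory. {\em Int. Math. Res. Not.} (2022); arXiv:2008.12670.

\bibitem{RS} {\sc Rim\'anyi, R., and Szenes, A.} Residues, Grothendieck polynomials and $K$-theoretic Thom polynomials. arXiv:1811.02055.

\bibitem{TW} {\sc Tamvakis, H., and Wilson, E.} Double theta polynomials and equivariant Giambelli formulas. {\em Math. Proc. Cambridge Philos. Soc. 160} (2016), 353--377.
\end{thebibliography}
\end{document}
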